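\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Ric}{Ric}

\title[A Short Proof of Conformal Gauss-Bonnet with Corner]{A Short Proof of Conformal Gauss-Bonnet for Four-Manifolds with Corner}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C40, 53C18; Secondary 58E05.}

\begin{document}

\begin{abstract}
We give a short proof of McKeown's Gauss-Bonnet formula for four-manifolds with corner, and of the conformal transformation laws of its corner terms. The formula follows from Stokes' theorem, applied to Chern's three-form for the gradient of the product of two defining functions. No earlier form of the Gauss-Bonnet theorem is assumed.
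\end{abstract}

\maketitle

\section{Introduction}

The Gauss-Bonnet theorem in higher dimensions goes back to Allendoerfer and Weil \cite{aw43} and to Chern \cite{c44,c45}. In dimension four its integrands can be arranged to suit conformal geometry. The interior term is built from the Weyl tensor and the $Q$-curvature (see \cite{bg94}), and Chang and Qing \cite{cq97} wrote the boundary term using a pointwise conformal invariant $\mathcal{L}$ and a curvature $T$ with a linear transformation law. McKeown \cite{m21} found the corresponding quantities $G$ and $U$ at a corner of codimension two. They have since been used to pose a curvature prescription problem at the corner \cite{clmny}.

McKeown's proof starts from the Allendoerfer-Weil formula for Riemannian polyhedra, which already contains the corner contribution as an integral over the outer angle, and evaluates its terms. The original proof of that formula uses triangulations, local isometric embeddings, and Weyl's tube formula. Moroianu \cite{mor20} has reproved and extended it by Chern's method, using higher transgressions and a polyhedral complex of outer cones. In the physics literature, Cano \cite{cano18} computed the corner term by rounding the corner and passing to a limit, and found that it consists of an angle term and one term from each face.

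In this paper we prove McKeown's theorems directly. Let $x$ and $y$ be defining functions for the two faces. The direction of $\nabla(xy)$ is the unit normal along each face. In polar coordinates about the corner it is smooth, and it turns from one normal to the other. This single vector field therefore produces the Euler characteristic, the boundary terms, and the corner term in one application of Stokes' theorem, with no rounding of the corner and no homotopy of vector fields. Apart from the Gaussian curvature, the corner integrand is a derivative in the angle. Its two endpoint values belong to the two faces, and the conformal laws can then be checked on one face at a time.

The three-form we use, and the method of integrating it, are Chern's. An integral over the arc of normals occurs in each of \cite{aw43,cano18,mor20,m21}, and the expression \eqref{cornereq} for the corner term is Cano's \cite[(2.40)]{cano18}. Our contribution is the route through $\nabla(xy)$ and the face-by-face treatment of the conformal laws. Beyond standard local formulas of Riemannian geometry, we use only Stokes' theorem and Morse's count of critical points.

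We follow the notation of \cite{m21}. Let $(X,g)$ be a compact Riemannian four-manifold with corners, whose boundary is the union of two embedded hypersurfaces $M$ and $N$ with common boundary the closed surface $\Sigma = M\cap N$. None of these need be connected or orientable. For a face $F\in\{M,N\}$, write $h_F$ for the induced metric, $\mu_F$ for the inward unit normal, $L_F(v,w)=\langle\nabla_vw,\mu_F\rangle$ for the second fundamental form, and $H_F$ for its trace. We drop the subscript when a single face is under discussion. A ring denotes the tracefree part, $R$ is scalar curvature, $W$ is the Weyl tensor, and Laplacians are negative operators. Set
\begin{align*}
6Q &= -\Delta_gR_g+R_g^2-3|\Ric_g|^2,\\
T &= -\tfrac1{12}\mu(R_g)-\langle\mathring L,\Ric_g\rangle+\langle\mathring L,\Ric_h\rangle-\tfrac12H|\mathring L|^2+\tfrac23\tr\mathring L^3\\
&\quad+\tfrac16HR_h-\tfrac1{27}H^3-\tfrac13\Delta_hH,\\
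\mathcal L &= \langle\mathring L,\Ric_g\rangle-2\langle\mathring L,\Ric_h\rangle+\tfrac23H|\mathring L|^2-\tr\mathring L^3.
\end{align*}

Along $\Sigma$, let $k$ be the induced metric and $K$ its Gaussian curvature. The faces meet at a possibly varying angle $\theta_0\in(0,\pi)$, with $\cos\theta_0=-\langle\mu_M,\mu_N\rangle$. Let $\nu_F$ be the inward unit normal of $\Sigma$ in $F$, let $II_F$ be the corresponding second fundamental form, and let $\eta_F=\tr_kII_F$. McKeown's corner curvatures and his operator $P_2^b:C^\infty(X)\to C^\infty(\Sigma)$ are
\begin{align*}
G &= \tfrac12\cot\theta_0\,\bigl(|\mathring{II}_M|^2+|\mathring{II}_N|^2\bigr)-\csc\theta_0\,\langle\mathring{II}_M,\mathring{II}_N\rangle,\\
U &= (\pi-\theta_0)K-\tfrac14\cot\theta_0\,(\eta_M^2+\eta_N^2)+\tfrac12\csc\theta_0\,\eta_M\eta_N-\tfrac13(\nu_MH_M+\nu_NH_N),\\
P_2^bu &= (\theta_0-\pi)\Delta_ku+\nu_M\mu_Mu+\nu_N\mu_Nu+\tfrac13(H_M\nu_Mu+H_N\nu_Nu)\\
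&\quad+\cot\theta_0\,(\eta_M\nu_Mu+\eta_N\nu_Nu)-\csc\theta_0\,(\eta_N\nu_Mu+\eta_M\nu_Nu).
\end{align*}

\begin{theorem}[McKeown \cite{m21}]\label{confthm}
Let $(X,g)$ be as above, and let $\tilde g=e^{2\omega}g$ with $\omega\in C^\infty(X)$. Then
\[
\widetilde G=e^{-2\omega}G,\qquad \widetilde P_2^b=e^{-2\omega}P_2^b,\qquad e^{2\omega}\widetilde U=U+P_2^b\omega.
\]
\end{theorem}

\begin{theorem}[McKeown \cite{m21}]\label{gbthm}
For $(X,g)$ as above,
\[
4\pi^2\chi(X)=\int_X\Bigl(\frac18|W|^2+\frac12Q\Bigr)dv_g+\sum_{F=M,N}\int_F(\mathcal L_F+T_F)\,dv_{h_F}+\oint_\Sigma(G+U)\,dv_k.
\]
\end{theorem}

Section \ref{chernsec} derives what we need about Chern's form, and Section \ref{proofsec} contains the two proofs.

\section{Background and Proof}

\subsection{Chern's Form}\label{chernsec}
In this subsection $X$ is oriented. Let $\xi$ be a unit vector field along a smooth map into $X$, that is, a unit section of the pullback of $TX$. We use the pullback of the Levi-Civita connection. In a local positive orthonormal frame $e_1,\dots,e_4$ with $e_4=\xi$, put
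\[
\gamma_{ij}=\langle\nabla e_i,e_j\rangle,\qquad \Omega_{ij}=\sum_{l=1}^4\gamma_{il}\wedge\gamma_{lj}-d\gamma_{ij},\qquad \alpha_a=\gamma_{a4},
\]
where $1\le a\le3$. The sign is chosen so that, on $X$, $\Omega_{ij}(e_i,e_j)$ is a sectional curvature. Summing over cyclic permutations of $1,2,3$, define
\[
\Pf=\sum_{\mathrm{cyc}}\Omega_{14}\wedge\Omega_{23},\qquad
\Pi=\sum_{\mathrm{cyc}}\alpha_1\wedge\Omega_{23}+2\,\alpha_1\wedge\alpha_2\wedge\alpha_3.
\]
Neither form changes when $e_1,e_2,e_3$ are rotated, so both are globally defined.

The form $\Pf$ is the pullback of the Pfaffian of $g$. On $X$ it equals $\frac12\langle\mathcal R,*\mathcal R*\rangle\,dv_g$, where $\mathcal R$ is the curvature operator on two-forms. Conjugation by $*$ reverses the tracefree Ricci part of $\mathcal R$ and fixes the rest, so
\begin{equation}\label{pfeq}
\Pf=\tfrac18\bigl(|W|^2-2|\mathring{\Ric}_g|^2+\tfrac16R_g^2\bigr)dv_g=\bigl(\tfrac18|W|^2+\tfrac12Q+\tfrac1{12}\Delta_gR_g\bigr)dv_g.
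\end{equation}

The following facts are classical \cite{c44,c45}. We prove them to keep the argument self-contained.

\begin{lemma}\label{chernlem}
\leavevmode
\begin{enumerate}
\item[(a)] $d\Pi=-\Pf$.
\item[(b)] If $\xi=\mu$ along a face, then with the boundary orientation
\[
\Pi=\bigl(\mathcal L+T+\tfrac1{12}\mu(R_g)+\tfrac13\Delta_hH\bigr)dv_h.
\]
\item[(c)] If $\xi=\nabla\rho/|\nabla\rho|$ near an interior nondegenerate critical point $p$ of $\rho$, of index $\lambda$, then $\int_{\partial B_s(p)}\Pi\to4\pi^2(-1)^\lambda$ as $s\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $a,b\le3$, the curvature forms of the bundle $\xi^\perp$ are
\[
\Theta_{ab}=\sum_{c=1}^3\gamma_{ac}\wedge\gamma_{cb}-d\gamma_{ab}=\Omega_{ab}+\alpha_a\wedge\alpha_b.
\]
Thus $\Pi=\sum_{\mathrm{cyc}}\alpha_1\wedge\Theta_{23}-\alpha_1\wedge\alpha_2\wedge\alpha_3$.

(a) Rotate $e_1,e_2,e_3$ so that the $\gamma_{ab}$ with $a,b\le 3$ vanish at a given point. There $d\Theta_{ab}=0$ and $d\alpha_a=-\Omega_{a4}$. Hence $d\Pi=\sum_{\mathrm{cyc}}d\alpha_1\wedge(\Theta_{23}-\alpha_2\wedge\alpha_3)=-\Pf$.

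(b) The frame $(e_1,e_2,e_3)$ is positive for the boundary orientation, $\alpha_a=L(\cdot,e_a)$, and $\Theta$ is the curvature of $h$. Diagonalize $L$ at a point. Since $\Theta_{23}(e_2,e_3)=\frac12R_h-\Ric_h(e_1,e_1)$, and cyclically, we get
\[
\Pi=\bigl(\tfrac16HR_h-\langle\mathring L,\Ric_h\rangle-\det L\bigr)dv_h.
\]
Now insert $\det L=\frac1{27}H^3-\frac16H|\mathring L|^2+\frac13\tr\mathring L^3$ and compare with the sum of the definitions of $\mathcal L$ and $T$.

(c) A smooth positive orthonormal frame near $p$ turns $\xi$ into a map to $S^3$. On $\partial B_s(p)$ this map has degree $(-1)^\lambda$, and $\nabla\xi=d\xi+O(1)$ with $d\xi=O(s^{-1})$. Since $\alpha_a=-\langle\nabla\xi,e_a\rangle$, we have $\Pi=2\xi^*dv_{S^3}+O(s^{-2})$. The claim follows, as $\partial B_s(p)$ has volume $O(s^3)$ and $S^3$ has volume $2\pi^2$.
\end{proof}

\subsection{Proofs of Theorems}\label{proofsec}
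We first sort the corner quantities by face. For $\sigma$ normal to $\Sigma$, let $A_\sigma(v,w)=\langle\nabla_vw,\sigma\rangle$ on $T\Sigma$, and let $\eta(\sigma)=\tr_kA_\sigma$. Both are linear in $\sigma$, and $A_{\nu_F}=II_F$. For each face $F$, with $\mu=\mu_F$, $\nu=\nu_F$, and $H=H_F$, define
\begin{gather*}
G_F=-\tfrac12\langle\mathring A_\mu,\mathring A_\nu\rangle,\qquad U_F=\tfrac14\eta(\mu)\eta(\nu)-\tfrac13\nu H,\\
P_Fu=\nu\mu u+\tfrac13H\nu u-\tfrac12\bigl(\eta(\mu)\,\nu u+\eta(\nu)\,\mu u\bigr).
\end{gather*}
In the normal plane, $\mu_M=\csc\theta_0\,\nu_N-\cot\theta_0\,\nu_M$, and likewise with $M$ and $N$ exchanged. So every symmetric bilinear form $b$ on that plane satisfies
\[
\sum_Fb(\mu_F,\nu_F)=2\csc\theta_0\,b(\nu_M,\nu_N)-\cot\theta_0\,\bigl(b(\nu_M,\nu_M)+b(\nu_N,\nu_N)\bigr).
\]
Taking $b(\sigma,\tau)$ to be $\langle\mathring A_\sigma,\mathring A_\tau\rangle$, then $\eta(\sigma)\eta(\tau)$, then $\eta(\sigma)\,\tau u+\eta(\tau)\,\sigma u$, we obtain
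\begin{equation}\label{spliteq}
G=\sum_FG_F,\qquad U=(\pi-\theta_0)K+\sum_FU_F,\qquad P_2^b=(\theta_0-\pi)\Delta_k+\sum_FP_F.
\end{equation}

\begin{proof}[Proof of Theorem \ref{gbthm}]
Passing to the orientation cover doubles both sides, so we may assume that $X$ is oriented.

Choose defining functions $x,y\ge0$ for $M,N$, and let $\rho=xy$. As $dx$ and $dy$ are independent along $\Sigma$, the form $d\rho=y\,dx+x\,dy$ vanishes near $\partial X$ only on $\Sigma$. After a small perturbation supported in the interior, $\rho$ is therefore a positive Morse function on the interior, with finitely many critical points $p$, of indices $\lambda(p)$. A Morse function with compact sublevel sets gives its domain the homotopy type of a complex with one $j$-cell for each critical point of index $j$ \cite[Theorem 3.5]{mil63}. We apply this to $-\log\rho$, whose indices are $4-\lambda(p)$. Since $X$ is homotopy equivalent to its interior, $\chi(X)=\sum_p(-1)^{\lambda(p)}$.

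Near $\Sigma$, use $x$ and $y$ as transverse coordinates and write $x=r\cos\phi$, $y=r\sin\phi$. Replacing this neighborhood by $\Sigma\times[0,\delta)_r\times[0,\frac\pi2]_\phi$ gives a compact manifold with corners $\widehat X$, the blow-up of $X$ along $\Sigma$. Its faces are $M$, $N$, and $Z=\{r=0\}$. The natural map $\widehat X\to X$ is smooth, projects $Z$ onto $\Sigma$, and is a diffeomorphism elsewhere. Let $\xi=\nabla\rho/|\nabla\rho|$. Near $Z$ a factor of $r$ cancels:
\begin{equation}\label{xieq}
\xi=\frac{\sin\phi\,\nabla x+\cos\phi\,\nabla y}{|\sin\phi\,\nabla x+\cos\phi\,\nabla y|}.
\end{equation}
Thus $\xi$, and hence $\Pi$, is smooth on all of $\widehat X$ except at the points $p$. Moreover, $\xi=\mu_F$ on each face $F=M,N$. Remove small balls about the points $p$, apply Stokes' theorem, and let the balls shrink. By Lemma \ref{chernlem}(a) and (c),
\begin{equation}\label{stokeseq}
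4\pi^2\chi(X)=\int_X\Pf+\int_M\Pi+\int_N\Pi+\int_Z\Pi.
\end{equation}

It remains to compute the last term. By \eqref{xieq}, over each point of $\Sigma$ the vector $\xi$ sweeps out the short arc from $\mu_M$ to $\mu_N$, with nonzero speed. We may therefore replace $\phi$ on $Z$ by the angle $t$ along this arc:
\[
\xi=\cos t\,\mu_M+\sin t\,\nu_M,\qquad 0\le t\le\pi-\theta_0.
\]
With primes denoting $t$-derivatives, $\xi''=-\xi$, and the pair $(\xi,\xi')$ runs from $(\mu_M,\nu_M)$ to $(\mu_N,-\nu_N)$. Take the positive frame with $e_4=\xi$, $e_3=-\xi'$, and $e_1,e_2$ tangent to $\Sigma$ and independent of $t$. We also regard $e_1,e_2$ as vector fields on $Z$ annihilating $t$. At $t=0$ the frame $(e_1,e_2,-\nu_M)$ is positive on $M$, and $-\nu_M$ points out of $M$ while $\partial_t$ points into $Z$. So $(e_1,e_2,\partial_t)$ is positive on $Z$.

The base point in $X$ does not move with $t$. Hence $\partial_t$ annihilates $\alpha_1$, $\alpha_2$, and all the $\Omega_{ij}$, while $\alpha_3(\partial_t)=\langle-\xi'',\xi\rangle=1$. Also $\alpha_a(e_b)=A_\xi(e_a,e_b)$ for $a,b\le2$. Using the Gauss equation $K=\Omega_{12}(e_1,e_2)+\det A_\xi+\det A_{\xi'}$, we find
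\[
\Pi(e_1,e_2,\partial_t)=\Omega_{12}(e_1,e_2)+2\det A_\xi=K+\det A_\xi-\det A_{\xi'}.
\]
Let $D(A,B)=\frac14\tr A\tr B-\frac12\langle\mathring A,\mathring B\rangle$, the symmetric bilinear form on symmetric $2\times2$ matrices with $D(A,A)=\det A$. Because $\xi''=-\xi$, the last expression is $K-\partial_tD(A_\xi,A_{\xi'})$. Integrating in $t$ gives
\begin{equation}\label{cornereq}
\int_Z\Pi=\oint_\Sigma\Bigl((\pi-\theta_0)K+\sum_FD(A_{\mu_F},A_{\nu_F})\Bigr)dv_k.
\end{equation}
By \eqref{spliteq}, this integrand is $G+U+\frac13\sum_F\nu_FH_F$.

Substitute \eqref{pfeq}, Lemma \ref{chernlem}(b), and \eqref{cornereq} into \eqref{stokeseq}. The terms not present in the theorem cancel in pairs, since
\[
\int_X\Delta_gR_g\,dv_g=-\sum_F\int_F\mu_F(R_g)\,dv_{h_F},\qquad \int_F\Delta_{h_F}H_F\,dv_{h_F}=-\oint_\Sigma\nu_FH_F\,dv_k.\qedhere
\]
\end{proof}

The same argument applies to any finite number of embedded faces, no three of which meet. One takes $\rho$ to be the product of all their defining functions.

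\begin{proof}[Proof of Theorem \ref{confthm}]
The angle $\theta_0$ is unchanged, and $e^{2\omega}\widetilde K=K-\Delta_k\omega$. Fix a face $F$. For $\sigma=\mu$ or $\nu$, the standard transformation laws are
\[
\tilde\sigma=e^{-\omega}\sigma,\qquad \widetilde A_{\tilde\sigma}=e^{\omega}\bigl(A_\sigma-(\sigma\omega)k\bigr),\qquad \widetilde H=e^{-\omega}(H-3\mu\omega).
\]
Taking tracefree parts gives $\widetilde G_F=e^{-2\omega}G_F$. Taking traces gives
\begin{align*}
e^{2\omega}\widetilde U_F&=\tfrac14\bigl(\eta(\mu)-2\mu\omega\bigr)\bigl(\eta(\nu)-2\nu\omega\bigr)-\tfrac13\nu(H-3\mu\omega)+\tfrac13(\nu\omega)(H-3\mu\omega)\\
&=U_F+P_F\omega,
\end{align*}
because the two quadratic terms $\pm(\mu\omega)(\nu\omega)$ cancel. By \eqref{spliteq}, the laws for $G$ and $U$ follow.

The law for $P_2^b$ is a formal consequence, by the usual argument (as in \cite{cq97,m21}). Given $u\in C^\infty(X)$, compute the $U$-curvature of $e^{2(\omega+u)}g$ once from $g$ and once from $\tilde g$:
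\[
U+P_2^b(\omega+u)=e^{2\omega}\bigl(\widetilde U+\widetilde P_2^bu\bigr)=U+P_2^b\omega+e^{2\omega}\widetilde P_2^bu.
\]
Since $P_2^b$ is linear, $P_2^bu=e^{2\omega}\widetilde P_2^bu$.
\end{proof}

The last argument applies equally to the pair $(U_F,P_F)$. Thus $G_F$, $U_F$, and $P_F$ satisfy the three laws of Theorem \ref{confthm} for each face separately.

\end{document}
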